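\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hq}{\mathbb H}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\title{\bf On the range of exponents for functions with vanishing periodizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge3$. We show that functions on $\R^d$ with vanishing periodizations satisfy $\|f\|_{p'}\lesssim\|f\|_p$ for $1\le p\le 2-\frac2d$ and slightly beyond, and that the inequality fails for $2-\frac2{d+1}\le p<2$. It was known for $p<2-\frac4{d+2}$. For radial functions we prove it in the optimal range $p<2-\frac2{d+1}$.
\end{abstract}

\section{Introduction}

To a function $f\in L^1(\R^d)$ and a rotation $\rho\in SO(d)$ one associates the periodization
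$$g_\rho(x)=\sum_{\nu\in\Z^d}f(\rho(x-\nu)),$$
whose Fourier coefficients are $\hat f(\rho m)$, $m\in\Z^d$. We say that $f$ has \emph{vanishing periodizations} if $g_\rho=0$ for almost every $\rho$, that is, if $\hat f(\xi)=0$ whenever $|\xi|^2$ is a sum of $d$ squares of integers.

Such functions come from the Steinhaus tiling problem. M.~Kolountzakis and T.~Wolff (\cite{KW}, Theorem 1) proved that they are bounded and continuous when $d\ge3$. O.~Kovrizhkin \cite{OK2} obtained the estimate
\begin{equation}\label{main}
\|f\|_{p'}\le C\|f\|_p
\end{equation}
for $d\ge3$ and $1\le p<\frac{2d}{d+2}$, and disproved it for $d=2$, $p<2$. He left the range $\frac{2d}{d+2}\le p<2$ open and expected \eqref{main} to hold there. The only result in that range known to us is conditional. Assuming the exponent pair conjecture, Proposition 1 of \cite{OK1} bounds $\|f\|_2$ by a weighted $L^p$ norm for $p<\frac{2d+2}{d+3}$. Our main result is the following.

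\begin{thm}\label{t1}
Let $d\ge3$, $\kappa=\frac1{60d}$ and
$$1\le p<2-\frac2{d+\kappa}.$$
Then every $f\in L^1(\R^d)\cap L^p(\R^d)$ with vanishing periodizations satisfies \eqref{main}, with $C=C(d,p)$.
\end{thm}

In every dimension $d\ge3$ this range goes past the Stein--Tomas exponent $\frac{2d+2}{d+3}$. The theorem would be false with any $\kappa>1$: we will see in {\bf Section 3} that \eqref{main} fails for $2-\frac2{d+1}\le p<2$, even for radial functions. For such functions we can determine the range exactly.

\begin{thm}\label{t2}
Let $d\ge3$ and $1\le p<2$. Then \eqref{main} holds for all radial $f\in L^1(\R^d)\cap L^p(\R^d)$ with vanishing periodizations if and only if $p<2-\frac2{d+1}$.
\end{thm}

For general functions we do not settle the interval $2-\frac2{d+\kappa}\le p<2-\frac2{d+1}$, whose length is less than $\frac2{d(d+1)}$.

The proof also applies to periodizations which do not vanish. The next inequality is Theorem 2 of \cite{OK1} when $p<\frac{2d}{d+2}$, and it is asked there whether it persists up to $\frac{2d+2}{d+3}$.

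\begin{cor}\label{c1}
Let $d\ge4$ and let $p$ be as in {\bf Theorem \ref{t1}}. For all $f\in L^1(\R^d)\cap L^p(\R^d)$,
$$\|f\|_2\le C\|f\|_p+C\Big(\int_{SO(d)}\|g_\rho\|^2_{L^2([0,1]^d)}\,d\rho\Big)^{1/2}.$$
\end{cor}

As in \cite{KW}, \cite{OK1} and \cite{OK2}, we start from Poisson summation in the variable $|\xi|^2$. It expresses $f$ through its Schr\"odinger evolutions at nonzero integer times, which we group in dyadic blocks as in Proposition 1 of \cite{OK1}. There are two new steps. The first is that $f$ only has to be estimated on a set of measure at most one, and the evolutions of a test function supported in such a set are almost orthogonal. This gives $p<2-\frac2d$. The second is an $L^4$ estimate which carries us past this exponent. It rests on the bound of Lubotzky, Phillips and Sarnak \cite{LPS} for averages over integer quaternions. We have not optimized $\kappa$.

We write $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)dx$. Constants in $\lesssim$ and $\sim$ may depend on $d$, on the exponents, on $\epsilon$ and on fixed cutoff functions. The number of representations of $m$ as a sum of $d$ squares is $r_d(m)$.

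\section{Proof of the theorems}

In this section $d\ge3$, $b=\frac18$ and $\gamma=6\kappa=\frac1{10d}$. Let $U_t$ be the Fourier multiplier with symbol $e(t|\xi|^2)$. It is unitary on $L^2$, and for $t\ne0$
\begin{equation}\label{U}
U_th(x)=c\,|2t|^{-d/2}\int e\Big(-\frac{|x-y|^2}{4t}\Big)h(y)\,dy,
\end{equation}
where $|c|=1$ and $c$ depends only on $d$ and the sign of $t$.

Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$, is supported in $[-2,2]$ and is nonincreasing on $[0,\infty)$. Put $\psi(t)=\chi(t)-\chi(2t)$ for $t>0$ and $\psi(t)=0$ for $t\le0$. Thus $0\le\psi\le1$ and $\psi$ is supported in $[\frac12,2]$. For $M\ge1$ define
$$T_M=\sum_{\nu\in\Z}\psi_\nu\,e(-b\nu)\,U_\nu,\qquad \psi_\nu=\psi(\nu/M).$$
By \eqref{U}, $|\langle U_\nu h,U_\mu h\rangle|\le|\nu-\mu|^{-d/2}\|h\|_1^2$ for $\nu\ne\mu$. Since $d/2>1$,
\begin{equation}\label{basic}
\|T_Mh\|_\infty\lesssim M^{1-d/2}\|h\|_1,\qquad
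\|T_Mh\|_2^2\lesssim M\big(\|h\|_2^2+\|h\|_1^2\big).
\end{equation}

\begin{rem}
If $h$ is supported in a set of measure at most one, then $\|h\|_1\le\|h\|_2$, and interpolation in \eqref{basic} gives
$$\|T_Mh\|_{p'}\lesssim M^{\frac12-(d-1)(\frac1p-\frac12)}\|h\|_p.$$
This already proves {\bf Lemma \ref{l5}} below for $p<2-\frac2d$. The first four lemmas serve to reach and pass this exponent. The theorems are deduced after {\bf Lemma \ref{l7}}.
\end{rem}

We will use two known results. The first is van der Corput's estimate (\cite{GK}, Theorem 2.2): if $F$ is real and $|F''|\sim\lambda$ on an interval $I$ of length $O(M)$, then
\begin{equation}\label{vdc}
\Big|\sum_{\nu\in I}e(F(\nu))\Big|\lesssim M\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}
For the second, identify $\R^4$ with the quaternions $\Hq$, and let $d\omega$ be the Haar probability measure on the group $S^3$ of unit quaternions. For $m\ge1$ and $\phi\in L^2(S^3)$,
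\begin{equation}\label{lps}
\Big\|\sum_{\alpha\in\Z^4,\ |\alpha|^2=m}\phi\Big(\frac{\alpha}{\sqrt m}\,\cdot\Big)-r_4(m)\int\phi\,d\omega\Big\|_{2}\lesssim m^{\frac12+\epsilon}\|\phi\|_{2}.
\end{equation}
For odd $m$ this is Deligne's bound for the Hecke operators of \cite{LPS}; see \cite{St} for these operators on $S^3$ and the associated cusp forms. The even case reduces to the odd one at the cost of a factor $3$. Indeed, the parities of the coordinates show that $\alpha$ can be written uniquely as $(1+u)\alpha'$ with $\alpha'\in\Z^4$, where we take $u=\mathbf i$ if $4\mid m$, and $u\in\{\mathbf i,\mathbf j,\mathbf k\}$ if $m\equiv2\pmod4$.

\begin{lem}\label{l1}
For $M>0$ let $\Omega_M$ be the set of real numbers within $1/M$ of a nonzero integer. If $P,Q\in L^1(\R^d)\cap L^2(\R^d)$ are nonnegative and $Q$ is even, then
$$\iint_{\xi\cdot\eta\in\Omega_M}Q(\xi)P(\eta)\,d\xi d\eta\lesssim M^{-\gamma}\big(\|P\|_1\|Q\|_1+M^{-d/2}\|P\|_2\|Q\|_2\big).$$
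\end{lem}

\pf{Lemma \ref{l1}}
We may assume that $M\ge100$ and that the expression in parentheses equals $1$. Let $\beta$ be the left side. Write points of $\Hq^d$ as
$$X=\xi_0+\xi_1\mathbf i+\xi_2\mathbf j+\xi_3\mathbf k,\qquad Y=\eta_0+\eta_1\mathbf i+\eta_2\mathbf j+\eta_3\mathbf k,\qquad \xi_i,\eta_j\in\R^d.$$
Put $\mathbf Q(X)=\prod Q(\xi_i)$, $\mathbf P(Y)=\prod P(\eta_j)$ and $d\mu=\mathbf Q(X)\mathbf P(Y)dXdY$. Then $\mu$ has mass at most $1$, and $\|\mathbf P\|_2\|\mathbf Q\|_2\le M^{2d}$. Let
$$v=v(X,Y)=\sum_{l=1}^dX_l\overline{Y_l}\in\Hq.$$
Each coordinate of $v$ is a signed sum of four of the numbers $\xi_i\cdot\eta_j$. Moreover $\operatorname{Re}v=\sum\xi_i\cdot\eta_i$, and $\operatorname{Re}(\alpha v)$ is the scalar product of $\alpha X$ and $Y$ in $\R^{4d}$.

Let $\mathcal A$ be the set where all sixteen numbers $\xi_i\cdot\eta_j$ lie in $\Omega_M$. Two applications of H\"older's inequality give
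$$\mu(\mathcal A)\ge\beta^{16}(\|P\|_1\|Q\|_1)^{-12}\ge\beta^{16}.$$
On $\mathcal A$ the quaternion $v$ is within $8/M$ of some $n\in\Z^4$. The substitution $\xi_0\mapsto-\xi_0$ preserves $\mathcal A$ and $\mu$, and changes $\operatorname{Re}n$ by a nonzero integer. Hence $n\ne0$ on at least half of $\mathcal A$, and
\begin{equation}\label{beta}
\beta^{16}\lesssim\int\Theta_1(v)\,d\mu,\qquad\text{where }\ \Theta_1(v)=\sum_{n\in\Z^4\setminus\{0\}}e^{-\pi M^2|v-n|^2}.
\end{equation}
By Poisson summation,
$$\Theta(v):=e^{-\pi M^2|v|^2}+\Theta_1(v)=M^{-4}\sum_{\alpha\in\Z^4}e^{-\pi|\alpha|^2/M^2}e(\operatorname{Re}\alpha v).$$
Write $\Theta^\sharp(v)=\int\Theta(\omega v)d\omega$, and define $\Theta_1^\sharp$ likewise. We claim that $\Theta_1^\sharp\lesssim M^{-3/2}$. For $|v|\le\frac12$ the function $\Theta_1$ is exponentially small. For $|v|>\frac12$, the decay of the Fourier transform of $d\omega$ gives
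$$\Theta_1^\sharp(v)\le\Theta^\sharp(v)\lesssim M^{-4}\sum_\alpha e^{-\pi|\alpha|^2/M^2}(1+|\alpha|)^{-3/2}\lesssim M^{-3/2}.$$
Since $\Theta_1-\Theta_1^\sharp=\Theta-\Theta^\sharp$, it follows from \eqref{beta} that
\begin{equation}\label{beta2}
\beta^{16}\lesssim M^{-3/2}+M^{-4}\sum_{m\ge1}|D_m|,
\end{equation}
where, with $F_m(X)=\hat{\mathbf P}(-\sqrt m\,X)$,
$$D_m=\int\mathbf Q(X)\Big[\sum_{|\alpha|^2=m}F_m\Big(\frac{\alpha X}{\sqrt m}\Big)-r_4(m)\int F_m(\omega X)d\omega\Big]dX.$$
Apply \eqref{lps} to $\omega\mapsto F_m(\omega X)$, square, and integrate in $X$. Multiplication by $\omega$ preserves Lebesgue measure on $\Hq^d$, so the square bracket has $L^2(dX)$ norm $\lesssim m^{\frac12+\epsilon}\|F_m\|_2=m^{\frac12+\epsilon-d}\|\mathbf P\|_2$. Therefore
$$|D_m|\lesssim m^{\frac12+\epsilon-d}M^{2d}.$$
We use this with $\epsilon=\frac1{30}$ for $m>m_0=M^{2-8\gamma}$, and we use $|D_m|\le2r_4(m)$ for $m\le m_0$. The last term of \eqref{beta2} is then
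$$\lesssim M^{-4}m_0^2+M^{2d-4}m_0^{\frac32+\epsilon-d}\le M^{-16\gamma}+M^{-\frac2{15}-12\gamma}.$$
As $\gamma\le\frac1{30}$, we conclude that $\beta^{16}\lesssim M^{-16\gamma}$.
\epf

In the next three lemmas $M$ is large, $0<a\le1$, and
$$L=M^{1/5},\qquad N=M^{2/5}.$$
A \emph{slab} is the region between two parallel hyperplanes at distance $1/L$. We say that $h$ has \emph{size} $a$ if $\|h\|_\infty\le2$ and $\|h\|_1\le2a$. We let $\Gamma$ be the Gaussian with $\hat\Gamma(\xi)=e^{-\pi|\xi|^2/N^2}$, and we put
$$w_h=\frac1M\sum_\nu\psi_\nu|U_\nu h|^2.$$
For $h$ of size $a$, \eqref{basic} gives $\|T_Mh\|_4^4\lesssim M^{3-d}a^3$. Our aim is to gain a power of $M$ in this bound. We begin with low frequencies.

\begin{lem}\label{l2}
If $h$ has size $a$, then $\|T_M(h*\Gamma)\|_4^4\lesssim M^{3-d-\frac15}a^3$.
\end{lem}

\pf{Lemma \ref{l2}}
We have $u:=T_M(h*\Gamma)=K*h$, where, with $z_\nu=N^{-2}-2i\nu$,
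$$K(x)=\sum_\nu\psi_\nu z_\nu^{-d/2}\exp\Big(-\frac{\pi|x|^2}{N^2|z_\nu|^2}\Big)\,e\Big(-b\nu-\frac{|x|^2\nu}{4\nu^2+N^{-4}}\Big).$$
On $[M/2,2M]$ the second derivative of the phase has absolute value $\sim|x|^2/M^3$. The real exponential is monotone in $\nu$, so the amplitude has supremum and total variation $\lesssim M^{-d/2}e^{-c|x|^2/(MN)^2}$ for some $c>0$. By \eqref{vdc} and summation by parts,
$$|K(x)|\lesssim M^{-d/2}e^{-c|x|^2/(MN)^2}\Big(\frac{|x|}{M^{1/2}}+\frac{M^{3/2}}{|x|}\Big)\lesssim M^{\frac9{10}-\frac d2}\quad\text{if }|x|\ge M^{3/5}.$$
For smaller $|x|$ we use $|K|\lesssim M^{1-d/2}$. Thus $|u|\le B+v$, where
$$B=CM^{\frac9{10}-\frac d2}a,\qquad v=CM^{1-\frac d2}\,1_{\{|x|\le M^{3/5}\}}*|h|.$$
Considering separately the sets $\{v\le B\}$ and $\{v>B\}$, and using \eqref{basic} and Young's inequality, we get
$$\|u\|_4^4\le4B^2\|u\|_2^2+16\|v\|_4^4\lesssim M^{3-d-\frac15}a^3+M^{4-2d+\frac{3d}5}a^4.$$
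The first term dominates because $d\ge3$.
\epf

\begin{lem}\label{l3}
Let $h$ have size $a$.

{\rm(i)} For every $\ell\ge1$, $\ \|T_Mh\|_4^4\lesssim\ell M^3\|w_h\|_2^2+\ell^{-1/2}M^{3-d}a^3$.

{\rm(ii)} If $h$ is supported in a slab, then $\|T_Mh\|_4^4\lesssim M^{3-d-\frac1{10}}a^3$.
\end{lem}

\pf{Lemma \ref{l3}}
Let $j=(\nu,\mu)$ run over pairs of integers in $[M/2,2M]$, and put
$$V_j=U_\nu h\cdot U_\mu h,\qquad t_j=\frac{\nu\mu}{\nu+\mu},\qquad\psi_j=\psi_\nu\psi_\mu.$$
Then
\begin{equation}\label{gram}
\|T_Mh\|_4^4=\|(T_Mh)^2\|_2^2\le\sum_{j,j'}\psi_j\psi_{j'}|\langle V_j,V_{j'}\rangle|.
\end{equation}
With $z=\frac{\mu y+\nu y'}{\nu+\mu}$ we have the identity
$$\frac{|x-y|^2}\nu+\frac{|x-y'|^2}\mu=\frac{|x-z|^2}{t_j}+\frac{|y-y'|^2}{\nu+\mu}.$$
Hence \eqref{U} shows that $V_j=U_{t_j}H_j$, where
$$H_j(z)=\frac c{(2\nu+2\mu)^{d/2}}\int h\Big(z+\frac{\nu y}{\nu+\mu}\Big)h\Big(z-\frac{\mu y}{\nu+\mu}\Big)e\Big(-\frac{|y|^2}{4(\nu+\mu)}\Big)dy.$$
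We have $\|H_j\|_1\lesssim M^{-d/2}a^2$ and $\|H_j\|_2^2=\|V_j\|_2^2\le\|U_\nu h\|_\infty^2\|h\|_2^2\lesssim M^{-d}a^3$. In particular,
\begin{equation}\label{far}
|\langle V_j,V_{j'}\rangle|=|\langle U_{t_j-t_{j'}}H_j,H_{j'}\rangle|\lesssim M^{-d}a^3|t_j-t_{j'}|^{-d/2}.
\end{equation}

Next we claim that for all real $\tau$,
\begin{equation}\label{count}
\#\{j:|t_j-\tau|\le\delta\}\lesssim\delta M\qquad\text{if }\delta\ge M^{-1/3}.
\end{equation}
For $\delta\ge1$ this holds because $\partial t_j/\partial\mu\ge\frac1{25}$. Let $\delta<1$ and $|t_j-\tau|\le\delta$. Then $\tau\sim M$, and since $\nu-t_j\ge M/10$, the integer $\nu$ lies in $I=[\tau+M/20,2M]$. Also $\mu=\nu t_j/(\nu-t_j)=F(\nu)+O(\delta)$, where $F(\nu)=\tau+\tau^2/(\nu-\tau)$. So it suffices to count the $\nu\in I$ for which $F(\nu)$ is within $O(\delta)$ of an integer. We majorize this condition by a Fej\'er kernel of order $\sim1/\delta$. As $F''\sim1/M$ on $I$, \eqref{vdc} bounds the count by a constant times
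$$\delta M+\delta\sum_{1\le k\le1/\delta}(kM)^{1/2}\lesssim\delta M+(M/\delta)^{1/2}\lesssim\delta M.$$

To prove (i), use $|\langle V_j,V_{j'}\rangle|\le\|V_j\|_2^2+\|V_{j'}\|_2^2$ when $|t_j-t_{j'}|\le\ell$. By \eqref{count} these terms of \eqref{gram} contribute
$$\lesssim\ell M\sum_j\psi_j\|V_j\|_2^2=\ell M^3\|w_h\|_2^2.$$
By \eqref{far}, \eqref{count} and a dyadic decomposition, the other terms contribute $\lesssim\ell^{1-d/2}M^{3-d}a^3\le\ell^{-1/2}M^{3-d}a^3$.

In (ii), every $H_j$ is supported in the same slab $\Sigma$ as $h$, by convexity. The operator $U_s$ is the tensor product of a unitary operator along $\Sigma$ and a one-dimensional propagator across it. Restricted on both sides to an interval of length $1/L$, the latter has Hilbert--Schmidt norm $L^{-1}|2s|^{-1/2}$. Hence
$$|\langle V_j,V_{j'}\rangle|\lesssim M^{-d}a^3\min\big(1,L^{-1}|t_j-t_{j'}|^{-1/2}\big).$$
Using \eqref{count} for dyadic $\delta$ between $1/L$ and $L$, we find that the terms with $|t_j-t_{j'}|\le L$ contribute $\lesssim L^{-1/2}M^{3-d}a^3$. The other terms obey the same bound, as in (i).
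\epf

The next lemma treats what the previous two leave out: high frequencies which are not concentrated in any slab.

\begin{lem}\label{l4}
Let $|E|\le a$, and suppose that $|E\cap\Sigma|\le M^{-\gamma}a$ for every slab $\Sigma$. Then $h=1_E-1_E*\Gamma$ satisfies $\|w_h\|_2^2\lesssim M^{-d-\gamma/2}a^3$.
\end{lem}

\pf{Lemma \ref{l4}}
Write $w=w_h$. The function $h$ has size $a$, so $\|w\|_1\lesssim a$. We first show that
\begin{equation}\label{ball}
\int_Bw\lesssim M^{-1/10}a\qquad\text{for every ball $B$ of radius $r=ML$.}
\end{equation}
This is a discrete-time form of the classical local smoothing estimate. Split $h=h'+h''$, where $\widehat{h'}=\hat h\,1_{\{|\xi|\le M^{3/10}\}}$. Since $1-\hat\Gamma(\xi)\le\pi|\xi|^2/N^2$, we have $\|h'\|_2^2\lesssim M^{-2/5}a$, and it suffices to treat $h''$.

Choose a Schwartz function $\phi\ge1_B$ with $|\hat\phi|\lesssim r^d1_{\{|\xi|\le1/r\}}$. Put $m(t)=\sum\psi_\nu e(\nu t)$. Poisson summation gives
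\begin{equation}\label{poisson}
m(t)=M\sum_{n\in\Z}\hat\psi(M(n-t)),
\end{equation}
so $\int_I|m|\lesssim1+|I|$ for every interval $I$. Now
$$\sum_\nu\psi_\nu\int\phi|U_\nu h''|^2=\iint\widehat{h''}(\xi)\overline{\widehat{h''}(\zeta)}\,\hat\phi(\zeta-\xi)\,m(|\xi|^2-|\zeta|^2)\,d\xi d\zeta.$$
Fix $\xi$ with $|\xi|\ge M^{3/10}$. Along each chord of the ball $|\zeta-\xi|\le1/r$ parallel to $\xi$, the function $|\zeta|^2$ has derivative $\sim|\xi|$. Therefore
$$\int|\hat\phi(\zeta-\xi)\,m(|\xi|^2-|\zeta|^2)|\,d\zeta\lesssim\frac r{|\xi|}\Big(1+\frac{|\xi|}r\Big)\lesssim M^{9/10}.$$
The same holds with $\xi$ and $\zeta$ interchanged, and Schur's test gives \eqref{ball}.

Now put
$$A(z)=\int|h(y+z)||h(y)|\,dy,\qquad Q=\hat A=\big|\widehat{|h|}\big|^2,\qquad P=|\hat w|^2.$$
By \eqref{U}, $|U_\nu h(x)|^2=(2\nu)^{-d}|\widehat{h_\nu}(-x/2\nu)|^2$ with $h_\nu(y)=h(y)e(-|y|^2/4\nu)$. Taking Fourier transforms, we obtain
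\begin{equation}\label{wA}
|\hat w(\eta)|\le\frac1M\sum_\nu\psi_\nu A(2\nu\eta).
\end{equation}
Thus $\|\hat w\|_1\lesssim M^{-d}a^2$. Also $\|\hat w\|_\infty\lesssim a$, $\|Q\|_1\lesssim a$ and $\|Q\|_\infty\lesssim a^2$. It follows that
\begin{equation}\label{PQ}
\|P\|_1\|Q\|_1+M^{-d/2}\|P\|_2\|Q\|_2\lesssim M^{-d}a^4.
\end{equation}
Since $\|w\|_2^4\le\|\hat w\|_1\|\hat w\|_3^3$, it is enough to prove that $\|\hat w\|_3^3\lesssim M^{-d-\gamma}a^4$. By \eqref{wA} and \eqref{poisson},
\begin{equation}\label{cube}
\|\hat w\|_3^3\le\sum_{n\in\Z}\iint Q(\xi)P(\eta)\,\hat\psi\big(M(n-2\xi\cdot\eta)\big)\,d\xi d\eta.
\end{equation}

For the terms $n\ne0$ we use
$$\sum_{n\ne0}|\hat\psi(M(n-t))|\lesssim\sum_{k\ge0}2^{-kd}\,1_{\Omega_{M/2^k}}(t).$$
By {\bf Lemma \ref{l1}}, applied to $Q$ and $P(\cdot/2)$, and by \eqref{PQ}, these terms contribute
$$\lesssim\sum_{k\ge0}2^{-kd}\,2^{k(\gamma+d/2)}M^{-d-\gamma}a^4\lesssim M^{-d-\gamma}a^4.$$

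The term $n=0$ of \eqref{cube} equals $\iint\psi(s)P(\eta)A(2Ms\eta)\,d\eta ds$. Expanding $P=|\hat w|^2$ and substituting $z=2Ms\eta$, we rewrite it as
$$M^{-d}\iiint w(x)w(x')A(z)\,\Psi\Big(\frac{(x-x')\cdot z}M\Big)dz\,dx\,dx',$$
where $\Psi(t)=\int\psi(s)(2s)^{-d}e(-t/2s)\,ds$ is a Schwartz function. By \eqref{ball} and $\|A\|_1\lesssim a^2$, the region $|x-x'|\le ML$ contributes $\lesssim M^{-d-\frac1{10}}a^4$.

If $|x-x'|>ML$, each set $\{z:k\le(x-x')\cdot z/M<k+1\}$ lies in a slab. For every slab $\Sigma$ the hypothesis gives $\int_\Sigma|h|\le2M^{-\gamma}a$, and hence $\int_\Sigma A\lesssim M^{-\gamma}a^2$. Summing over $k$, we see that the integral in $z$ is $O(M^{-\gamma}a^2)$. So this region contributes $\lesssim M^{-d-\gamma}a^4$.
\epf

\begin{lem}\label{l5}
Let $1\le p<2-\frac2{d+\kappa}$. There is $c=c(d,p)>0$ such that
\begin{equation}\label{decay}
\|T_Mh\|_{p'}\lesssim M^{-c}\|h\|_p
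\end{equation}
for all $M\ge1$ and all $h\in L^p$ vanishing outside a set $E_0$ with $|E_0|\le1$.
\end{lem}

\pf{Lemma \ref{l5}}
We claim that if $|E|=a\le1$, then
\begin{equation}\label{L4}
\|T_M1_E\|_4^4\lesssim M^{3-d-\kappa}a^3.
\end{equation}
By \eqref{basic} we may assume that $M$ is large. As long as some slab meets what remains of $E$ in measure greater than $M^{-\gamma}a$, remove that intersection. This produces disjoint sets $E_1,\dots,E_J$, each contained in a slab, with $J\le M^\gamma$. The remainder $E_*$ satisfies the hypothesis of {\bf Lemma \ref{l4}}. By {\bf Lemma \ref{l3}}(ii) and H\"older's inequality,
$$\|T_M1_{E\setminus E_*}\|_4^4\lesssim M^{3-d-\frac1{10}}\Big(\sum_{i=1}^J|E_i|^{3/4}\Big)^4\le M^{3-d-\frac1{10}+\gamma}a^3,$$
and $\frac1{10}-\gamma>\kappa$. {\bf Lemma \ref{l2}} takes care of $1_{E_*}*\Gamma$. To $1_{E_*}-1_{E_*}*\Gamma$ we apply {\bf Lemma \ref{l4}} and {\bf Lemma \ref{l3}}(i) with $\ell=M^{2\kappa}$. Since $\gamma/2=3\kappa$, this proves \eqref{L4}.

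Consider the linear operator $h\mapsto T_M(1_{E_0}h)$. By \eqref{basic} its norm on $L^2$ is $\lesssim M^{1/2}$. By \eqref{L4} it has restricted type $(\frac43,4)$ with constant $\lesssim M^{(3-d-\kappa)/4}$. The Marcinkiewicz theorem for restricted types (\cite{Gr}, Theorem 1.4.19) gives
$$\|T_M(1_{E_0}h)\|_{p'}\lesssim M^{\frac12-(d-1+\kappa)(\frac1p-\frac12)}\|h\|_p,\qquad\tfrac43<p<2.$$
The exponent is negative exactly when $p<2-\frac2{d+\kappa}$, and this number exceeds $\frac43$. For $p\le\frac43$, interpolate with the first bound in \eqref{basic}.
\epf

For radial functions we need more precise information about the sums
$$S(r)=\max_I\Big|\sum_{\nu\in I}e\Big(b\nu+\frac{r^2}{4\nu}\Big)\Big|,$$
where $I$ runs over subintervals of $[M/2,2M]$.

\begin{lem}\label{l6}
If $R\ge M\ge1$ and $2\le q\le4$, then $\int_R^{2R}S(r)^q\,dr\lesssim M^{q/2+\epsilon}R$.
\end{lem}

\pf{Lemma \ref{l6}}
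It suffices to take $q=4$. Robert and Sargos (\cite{RS}, Theorem 2) proved that for fixed $s\ne0,1$ the inequality $|m_1^s+m_2^s-m_3^s-m_4^s|\le\delta X^s$ has $O(X^{2+\epsilon}+\delta X^{4+\epsilon})$ integer solutions in $(X,2X]^4$. Hence, for $|c_m|\le1$ and $Y\gtrsim X^2$,
\begin{equation}\label{rs}
\int_0^Y\max_{I\subset(X,2X]}\Big|\sum_{m\in I}c_m\,e\big(t(m/X)^s\big)\Big|^4dt\lesssim X^{2+\epsilon}Y.
\end{equation}
Indeed, the maximum over intervals is removed by completing the sum, at a logarithmic cost. One then expands the fourth power against a majorant of $1_{[0,Y]}$ whose Fourier transform is supported in $[-1/Y,1/Y]$.

If $R\ge M^{3/2}$, the lemma follows from \eqref{rs} with $s=-1$, $X\sim M$ and $Y\sim R^2/M$.

Otherwise put $X=R^2/M^2\in[1,M]$. For $r\sim R$, van der Corput's $B$-process (\cite{GK}, Lemma 3.6) gives
$$\sum_{\nu\in I}e\Big(b\nu+\frac{r^2}{4\nu}\Big)=e(\tfrac18)\sum_{n:\ \nu_n\in I}\Big(\frac{2\nu_n^3}{r^2}\Big)^{1/2}e\big(r\sqrt{n+b}\,\big)+O\Big(\frac{M^{3/2}}R+\log2M\Big),$$
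where $\nu_n=r/(2\sqrt{n+b})$. The error is $O(M^{1/2})$. The weights are monotone and $\sim(M/X)^{1/2}$, and $m=8n+1\sim X$. We sum by parts and apply \eqref{rs} to $O(1)$ dyadic ranges of $m$, with $s=\frac12$ and $Y\sim RX^{1/2}=MX\ge X^2$. The mean of $S^4$ over $[R,2R]$ is then $\lesssim(M/X)^2X^{2+\epsilon}+M^2$.
\epf

\begin{lem}\label{l7}
If $h$ and $E_0$ are radial, then \eqref{decay} holds for all $1\le p<\frac{2d}{d+1}$.
\end{lem}

\pf{Lemma \ref{l7}}
Let $\frac{2d}{d-1}<q<4$. Since $\frac{2d}{d-1}\ge\frac d{d-2}$, both numbers
$$a_1=q+\frac d2-\frac{dq}2,\qquad a_2=\frac q2+d-\frac{dq}2$$
are negative. Let $\sigma_y$ be the uniform probability measure on the sphere $|x|=y$. As a function of the radius, $\hat\sigma_1(t)=\sum_\pm A_\pm(t)e(\pm t)$ with $|A_\pm^{(k)}(t)|\lesssim(1+t)^{-\frac{d-1}2-k}$. For $|x|=r$, \eqref{U} gives
$$U_\nu\sigma_y(x)=c\,(2\nu)^{-d/2}e\Big(-\frac{r^2+y^2}{4\nu}\Big)\hat\sigma_1\Big(\frac{ry}{2\nu}\Big).$$
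Summing by parts in $\nu$, we obtain
$$\|T_M\sigma_y\|_q^q\lesssim M^{-dq/2}\sum_\pm\int_0^\infty\Big(1+\frac{ry}M\Big)^{-\frac{(d-1)q}2}S(r\pm y)^q\,r^{d-1}dr.$$
Note that $(d-1)q/2>d$. If $y\ge\sqrt M$, the trivial bound $S\lesssim M$ shows that the right side is $O(M^{a_1})$.

If $y<\sqrt M$, the range $r\le2\sqrt M$ contributes $O(M^{a_1})$ for the same reason. For $2\sqrt M\le r\le2M$, \eqref{vdc} gives $S(r\pm y)\lesssim M^{3/2}/r$, and the contribution is $\lesssim(M^{a_1}+M^{a_2})\log2M$. By {\bf Lemma \ref{l6}}, the range $r\ge2M$ contributes $\lesssim M^{a_2+\epsilon}y^{-d}$.

Thus $\|T_M\sigma_y\|_q\lesssim M^{-c}(1+y^{-d/q})$ for some $c>0$. For a radial set $E$ with $|E|\le1$ we have $1_E=\int_E\sigma_{|z|}\,dz$, so
$$\|T_M1_E\|_q\lesssim M^{-c}\int_E(1+|z|^{-d/q})\,dz\lesssim M^{-c}|E|^{1/q'}.$$
Interpolation between two such values of $q$, on spaces of radial functions, gives \eqref{decay} for $\frac43<p<\frac{2d}{d+1}$. Smaller $p$ follow by interpolation with \eqref{basic}.
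\epf

\pf{Theorems \ref{t1} and \ref{t2}}
Every integer $8n+1$, $n\ge0$, is a sum of three squares. After a fixed dilation we may therefore assume that $\hat f$ vanishes on the support of the measure
$$d\Lambda(\xi)=\sum_{n\ge0}\delta(|\xi|^2-n-b)\,d\xi.$$
Let $E_0=\{|f|>\|f\|_p\}$. By Chebyshev's inequality $|E_0|\le1$, and clearly
\begin{equation}\label{outside}
\|f\,1_{\R^d\setminus E_0}\|_r\le\|f\|_p\qquad\text{for }p\le r\le\infty.
\end{equation}
Let $h$ be a bounded function vanishing outside $E_0$. Put $h_\epsilon=h*\varphi_\epsilon$, where $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$, $\hat\varphi\in C_c^\infty$ and $\int\varphi=1$. Let $M$ and $M_0$ run over $1,2,4,\dots$. The operator $I+\sum_{M\le M_0}(T_M+T_M^*)$ has symbol
$$\sum_{\nu\in\Z}\chi(\nu/M_0)\,e\big(\nu(|\xi|^2-b)\big)=\sum_{n\in\Z}M_0\,\hat\chi\big(M_0(|\xi|^2-b-n)\big).$$
As $M_0\to\infty$, this converges to $d\Lambda$ against continuous compactly supported functions. Consequently
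$$\langle f,h_\epsilon\rangle+\sum_M\langle f,(T_M+T_M^*)h_\epsilon\rangle=\int\hat f\,\overline{\widehat{h_\epsilon}}\,d\Lambda.$$
We have $T_Mh_\epsilon=(T_Mh)*\varphi_\epsilon$ and $T_M^*h=\overline{T_M\bar h}$. So {\bf Lemma \ref{l5}} gives
\begin{equation}\label{dual}
|\langle f,h_\epsilon\rangle|\le C\|f\|_p\|h\|_p+\Big|\int\hat f\,\overline{\widehat{h_\epsilon}}\,d\Lambda\Big|.
\end{equation}
The last integral is zero. Letting $\epsilon\to0$ and taking the supremum over $h$, we get $\|f1_{E_0}\|_{p'}\le C\|f\|_p$. Together with \eqref{outside} this proves {\bf Theorem \ref{t1}}.

If $f$ is radial, so is $E_0$, and it suffices to use radial $h$. {\bf Lemma \ref{l7}} then gives \eqref{main} for $p<\frac{2d}{d+1}=2-\frac2{d+1}$. The converse in {\bf Theorem \ref{t2}} is contained in {\bf Lemma \ref{l8}} below.
\epf

\pf{Corollary \ref{c1}}
The quantity $G^2=\int\|g_\rho\|_2^2\,d\rho$ is the sum over $m\ge0$ of $r_d(m)$ times the mean of $|\hat f|^2$ on the sphere $|\xi|^2=m$. For $d\ge4$ and odd $m$ we have $r_d(m)\gtrsim m^{d/2-1}$ (see \cite{G}). So, after the same dilation, $\int|\hat f|^2d\Lambda\lesssim G^2$. Moreover,
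$$\int|\widehat{h_\epsilon}|^2d\Lambda\le\sum_{\nu\in\Z}|\langle U_\nu h_\epsilon,h_\epsilon\rangle|\lesssim\|h\|_2^2+\|h\|_1^2\lesssim\|h\|_2^2.$$
The derivation of \eqref{dual} did not use the vanishing of $\hat f$, and $\|h\|_p\le\|h\|_2$. Hence $\|f1_{E_0}\|_2\lesssim\|f\|_p+G$, and \eqref{outside} finishes the proof.
\epf

\section{Counterexamples and open questions}

We first show that \eqref{main} cannot hold for all $p<2$. The corresponding density phenomenon for a single sphere is known; see \cite{AN} and \cite{Sto}. We give a direct argument.

\begin{lem}\label{l8}
Let $d\ge2$ and $\frac{2d}{d+1}\le p<2$. Schwartz functions with vanishing periodizations are dense in $L^p(\R^d)$, and the radial ones are dense among radial functions. Consequently, for no $r\ne p$ do they satisfy $\|f\|_r\lesssim\|f\|_p$, even in the radial case.
\end{lem}

\pf{Lemma \ref{l8}}
Since $p>1$, it suffices to approximate a function $h$ with $\hat h\in C_c^\infty(\R^d\setminus\{0\})$. For $M\ge5$ put
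$$\widehat{h_M}(\xi)=\hat h(\xi)\sum_{n\ge1}\chi\big(M(|\xi|^2-n)\big).$$
Then $h-h_M$ has vanishing periodizations, and it is radial if $h$ is. With constants depending on $h$, we have $\|\partial^\alpha\widehat{h_M}\|_2\lesssim M^{|\alpha|-1/2}$. Therefore $\|(1+|x|/M)^dh_M\|_2\lesssim M^{-1/2}$, and by H\"older's inequality
$$\|h_M\|_p\lesssim M^{d(\frac1p-\frac12)-\frac12}\le1.$$
As $h_M\to0$ in $L^2$, it follows that $h_M\to0$ weakly in $L^p$. By Mazur's lemma, convex combinations of the functions $h-h_M$ converge to $h$ in $L^p$.

If $\|f\|_r\le C\|f\|_p$ held on such a dense subspace, Fatou's lemma would extend it to all radial $f\in L^p$. Dilations show that this forces $r=p$.
\epf

Another question in \cite{OK2} is whether $\|\hat f\|_p\lesssim\|f\|_p$ holds for some $p<2$ when the periodizations vanish. The answer is negative.

\begin{lem}\label{l9}
Let $1\le p\le2$ and $1\le r<2$. There are Schwartz functions $f_n$ with vanishing periodizations such that $\|\hat f_n\|_r/\|f_n\|_p\to\infty$.
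\end{lem}

\pf{Lemma \ref{l9}}
Take a nonzero Schwartz function $\phi$ with $\hat\phi$ supported in $|\xi|<\frac12$, let $e_1=(1,0,\dots,0)$, and put
$$h_n(x)=\sum_{j,k=1}^n\phi(x-2je_1)\,e\big((j+nk)x_1\big),\qquad f_n=h_n-U_1h_n.$$
Then $\hat f_n=(1-e(|\xi|^2))\hat h_n$ vanishes whenever $|\xi|^2\in\Z$. Let $D(t)=\sum_{j=1}^ne(jt)$. Since $U_1$ maps $\phi(x-y)e(\xi\cdot x)$ to $e(|\xi|^2+\xi\cdot x)(U_1\phi)(x-y+2\xi)$, we have
\begin{align*}
h_n(x)&=D(nx_1)\sum_j\phi(x-2je_1)e(jx_1),\\
U_1h_n(x)&=D(x_1)\sum_k(U_1\phi)(x+2nke_1)e(nkx_1).
\end{align*}
As $\int_0^1|D|\lesssim\log n$, it follows that $\|f_n\|_1\lesssim n\log n$. The $n^2$ terms of $h_n$ have disjoint spectra, so $\|f_n\|_2\lesssim n$. Hence $\|f_n\|_p\lesssim n\log n$. On the other hand,
$$\|\hat f_n\|_r^r\gtrsim\sum_{j,k}\int\big|1-e\big(|\xi+(j+nk)e_1|^2\big)\big|^2|\hat\phi(\xi)|^r\,d\xi\gtrsim n^2$$
for large $n$, by the Riemann--Lebesgue lemma. Since $2/r>1$, the ratio tends to infinity.
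\epf

It remains open whether \eqref{main} holds for nonradial functions when
$$2-\frac2{d+\kappa}\le p<2-\frac2{d+1}.$$
In view of {\bf Theorem \ref{t2}} we expect that it does. By the argument of {\bf Section 2}, it would be enough to prove \eqref{decay} in this range.

\end{document}
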